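\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MK}{\mathcal{K}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MQ}{\mathcal{Q}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\PPAD}{\textsf{PPAD}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trim}{cap}

\title{Smooth Nash Equilibria by Reweighting and Subsampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daskalakis, Golowich, Haghtalab and Shetty proved that, for fixed $m,\ep,\sigma$, an
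$\ep$-approximate $\sigma$-smooth Nash equilibrium of an $m$-player game can be found in
polynomial time in its \emph{strong} form and in randomized constant time in its \emph{weak}
form. We give a short proof of both statements, for all values of the parameters.

Strong equilibria are found by a branching multiplicative-weights update, whose analysis is
one telescoping sum. It needs no sparse equilibria, concentration inequalities or linear
programs, and it lowers the running time for $n$ actions from
$n^{O(m^4\log(m/\sigma)/\ep^2)}$ to $n^{O(m^2\log(2/\sigma)/\ep^2)}$. Weak equilibria are
found by running the same algorithm on a random subgame. We also give a short reduction for
the accompanying \PPAD-hardness result.
\end{abstract}

\section{Introduction}

Nash equilibria are hard to compute. At inverse-polynomial accuracy the problem is \PPAD-hard
\cite{DGP09,CDT09}. At constant accuracy it can be solved in quasipolynomial time
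\cite{LMM03}, and this is essentially optimal under the Exponential Time Hypothesis (ETH) for
\PPAD{} \cite{Rub16}. One way around these barriers is to limit the deviations that an
equilibrium has to withstand.

\paragraph{Smooth Nash equilibria.}
Daskalakis, Golowich, Haghtalab and Shetty \cite{DGHS24} allow only \emph{$\sigma$-smooth}
deviations, which give each of the $n$ actions probability at most $1/(\sigma n)$. An
equilibrium of this kind is \emph{strong} if its own strategies are $\sigma$-smooth, and
\emph{weak} if they are unrestricted. Their main theorem has two parts: a deterministic
polynomial-time algorithm for strong equilibria, and a randomized constant-time algorithm for
weak ones.

Their proof first sparsifies an exact equilibrium, using a maximal inequality for smooth
distributions. For the strong case it adds a second sparsification lemma for distributions on
tuples of actions, linear programs with exponentially many constraints, a hybrid argument and
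the ellipsoid method. For the weak case it adds a coupling lemma, which places a sparse
equilibrium inside one random sample, and a tester, which checks candidates on a second
sample. We know of no later simplification.

\paragraph{Our contributions.}
We prove both parts from two elementary lemmas.
\begin{itemize}
\item If a smooth profile is not an approximate equilibrium, then one of at most $n^m$
explicit reweightings of it is closer to an exact equilibrium by $\ep^2/4$ in relative entropy
(Lemma~\ref{lem:step}). The uniform profile starts within $m\ln(1/\sigma)$, so breadth-first
search finds a \emph{strong} equilibrium (Theorem~\ref{thm:strong}).
\item A small random sample of actions contains a nearly optimal smooth response to all
mixtures from a given finite family at once (Lemma~\ref{lem:sample}). Solving a random subgame
therefore gives a \emph{weak} equilibrium, which needs no testing (Theorem~\ref{thm:weak}).
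\end{itemize}
Table~\ref{tab:results} compares the bounds. The drop from $m^4$ to $m^2$ answers the question
in \cite[Section~7]{DGHS24} of whether that exponent can be improved.
Theorem~\ref{thm:strong} also implies the deterministic bound for weak equilibria in
\cite[Theorem~5.1]{DGHS24}. For completeness, Section~\ref{sec:hardness} derives the two
hardness results of that paper as well.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|ll|l|}
\hline
Task & \multicolumn{2}{l|}{\cite{DGHS24}} & This paper\\
\hline
Strong, time & $n^{O(m^4\log(m/\sigma)/\ep^2)}$ & Theorem 5.3
  & $n^{O(m^2\log(2/\sigma)/\ep^2)}$\\
Weak, time & $M^{O(m^2\log(m/(\delta\sigma))/\ep^2)}$ & Theorem 5.2
  & $M^{O(m^2\log(2/\sigma)/\ep^2)}$\\
Weak, queries & $m\cdot O(\kappa)^{m+1}$ & Theorem 4.1 & $m\cdot O(\kappa)^{m}$\\
\hline
\end{tabular}
\caption{Upper bounds. Here $\delta$ is the failure probability,
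$M=2m\ln(2/\delta)/(\sigma\ep)$ and $\kappa=m\ln^2(2m/(\delta\sigma\ep))/(\sigma\ep^2)$.
The earlier query bound is printed as $O(m\kappa^{m+1})$. Its implied constant is exponential
in $m$, because that algorithm reads a product of $m$ samples whose size carries a large
constant factor. We show the constant inside the power in both columns.}
\label{tab:results}
\end{table}

\subsection{Connections to Earlier Work}

\paragraph{Sparse equilibria.}
The proof in \cite{DGHS24} follows the sampling method of Lipton, Markakis and Mehta
\cite{LMM03}, whose dependence on the number of players was sharpened in \cite{BBP17}.
Approximation schemes for games promised to have a well-spread Nash equilibrium appear in
\cite{DP09,Bar15}. Like these methods, ours enumerates actions that could have been drawn from
an unknown equilibrium. We use them to steer an update, and not as the support of a strategy.

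\paragraph{Multiplicative weights and conditioning.}
Relative entropy to an equilibrium is the standard potential for multiplicative weights in
zero-sum games \cite{FS99}. Approaching an unknown target by reweighting along a distinguishing
test is the boosting argument of \cite{TTV09}. Capping the weights is the entropic projection
of \cite{HW01,BHK09}, which \cite{DGHS24} use for zero-sum games. Conditioning is a known way to
bring a correlated distribution close to a product \cite{BRS11}, and has been applied to
equilibria in \cite{Yau21}. What we add is the branching step of Lemma~\ref{lem:step}, which
returns to product distributions with no loss in the potential.

\paragraph{Margins and sampling.}
Lemma~\ref{lem:sample} is the margin argument of Schapire, Freund, Bartlett and Lee
\cite{SFBL98}, in the fast-rate form of Breiman \cite{Bre99}, applied at every quantile and then
integrated. See \cite{LS25} for sharp margin bounds. The idea of looking for a weak equilibrium
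among uniformly sampled actions is from \cite{DGHS24}. Sampling at several scales is also used
in \cite{CRS25} to verify smooth strategies with the help of a prover.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:structure} states the two lemmas, and
Section~\ref{sec:algs} gives the algorithms. Section~\ref{sec:hardness} treats hardness, and
Section~\ref{sec:discussion} lists open problems. Appendices~\ref{app:structure}
and~\ref{app:algs} contain the whole proof of the upper bounds, and
Appendix~\ref{app:hardness} contains the reductions.

\section{Preliminaries}\label{sec:prelim}

A game with $m$ players and $n\ge2$ actions each is given by payoffs
$A_1,\dots,A_m:[n]^m\to[0,1]$. Let $\Delta^n$ be the set of distributions on $[n]$. We identify
an action with its point mass and extend every function on $[n]^m$ multilinearly to profiles
$x\in(\Delta^n)^m$. We write $a\sim x$ when the $a_i\sim x_i$ are independent. Subscripts such
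as $x_{<i}$ and $x_{-j}$ select players. Throughout, $\ep,\sigma,\delta\in(0,1)$.

\begin{definition}[Smooth equilibria \cite{DGHS24}]
Let $\MK_{\sigma,n}=\{y\in\Delta^n: y(b)\le 1/(\sigma n)\text{ for all }b\}$. For
$f:[n]\to[0,1]$, let $\val_\sigma(f)=\max_{y\in\MK_{\sigma,n}}\sum_b y(b)f(b)$. A profile $x$
is a \emph{weak $\ep$-approximate $\sigma$-smooth Nash equilibrium} if
\[
\val_\sigma\big(A_j(\cdot,x_{-j})\big)\le A_j(x)+\ep\qquad\text{for all }j\in[m].
\]
It is \emph{strong} if also $x\in\MK_{\sigma,n}^m$. We abbreviate these as weak and strong
\emph{$(\ep,\sigma)$-equilibria}.
\end{definition}

A strong $(0,\sigma)$-equilibrium exists: apply Nash's theorem \cite{Nas51} to the finite game
whose actions are the vertices of $\MK_{\sigma,n}$.

For $p\in(0,1]$, let $f\dn(p)$ be the $\lceil pn\rceil$-th largest of $f(1),\dots,f(n)$. Thus
$f\dn(p)\ge\theta$ exactly when $f\ge\theta$ on at least a $p$ fraction of $[n]$. A best smooth
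response gives mass $1/(\sigma n)$ to the actions in decreasing order of $f$ until the mass runs
out. It can be found by sorting, and its value is
\begin{equation}\label{eq:val}
\val_\sigma(f)=\frac1\sigma\int_0^\sigma f\dn(p)\,dp .
\end{equation}
For functions on $[N]$, the same notation is used with $N$ in place of $n$.

As in \cite{DGHS24}, drawing a uniform action and reading a payoff take unit time, and a
strategy may be output as a list of its nonzero entries. Running times omit a factor polynomial
in the bit length of $\ep$, $\sigma$ and a single payoff. For weak equilibria, rounding makes
this length $O(\log(2/(\sigma\ep)))$.

\section{Structure of Smooth Nash Equilibria}\label{sec:structure}

\subsection{Reweighting toward an equilibrium}

For $q:[n]\to(0,\infty)$, define $\trim(q)\in\MK_{\sigma,n}$ by
\[
\trim(q)(b)=\min\{\lambda q(b),\,1/(\sigma n)\},
\]
where $\lambda>0$ makes the entries sum to $1$. Such a $\lambda$ exists because the sum grows
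continuously from $0$ to $1/\sigma>1$.

\begin{definition}[Children of a profile]\label{def:children}
Suppose $x\in\MK_{\sigma,n}^m$ has positive entries and is not an $(\ep,\sigma)$-equilibrium.
Choose a player $j$ with a best smooth response $y$ such that $A_j(y,x_{-j})>A_j(x)+\ep$, and put
\[
W(a)=1+\frac\ep2\big(A_j(a)-A_j(y,a_{-j})\big)\in\Big[\frac12,\frac32\Big].
\]
For each $a\in[n]^m$, the \emph{child} $x^a$ is the profile given by
\[
x^a_i=\trim\big(b\mapsto x_i(b)\,W(a_{<i},b,x_{>i})\big),\qquad i\in[m].
\]
Every child again lies in $\MK_{\sigma,n}^m$ and has positive entries.
\end{definition}

Fix a strong $(0,\sigma)$-equilibrium $x^\star$, which is used only in the analysis, and let
\[
\Phi(x)=\sum_{i=1}^m\sum_{b=1}^n x^\star_i(b)\ln x_i(b).
\]
Up to an additive constant, $-\Phi(x)$ is the relative entropy of $x^\star$ with respect to $x$.

\begin{lemma}[Reweighting]\label{lem:step}
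In the setting of Definition~\ref{def:children}, some child satisfies
$\Phi(x^a)\ge\Phi(x)+\ep^2/4$.
\end{lemma}

The deviation $y$ is profitable at $x$ and not at $x^\star$, so reweighting the joint law of $x$
by $W$ moves it toward $x^\star$. The reweighted law is correlated. Apart from the cap, $x^a_i$
is its $i$-th conditional distribution given $a_{<i}$. By the chain rule, these conditional
distributions retain all of the progress on average over $a\sim x^\star$.

\subsection{Smooth responses inside a random sample}

\begin{lemma}[Sampling]\label{lem:sample}
Let $\MF$ be a nonempty family of at most $D$ functions $[n]\to[0,1]$, let $L=\ln(3D/\delta)$,
and let $N\ge5$. Let $s:[N]\to[n]$ be a uniformly random map. With probability at least
$1-\delta$, every $f$ in the convex hull of $\MF$ satisfies
\[
\val_\sigma(f)\le\val_{\sigma/5}(f\circ s)+17\sqrt{\frac{L\ln N}{\sigma N}} .
\]
\end{lemma}

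The proof compares $f\dn(p)$ with $(f\circ s)\dn(p/5)$ for every $p$. The error is proportional
to $p^{-1/2}$, so it can be integrated in \eqref{eq:val}. Both lemmas are proved in
Appendix~\ref{app:structure}.

\section{Efficient Algorithms}\label{sec:algs}

\subsection{Strong equilibria in polynomial time}

The algorithm does not know which child makes progress, so it keeps all of them.

\begin{theorem}[Strong equilibria]\label{thm:strong}
Algorithm~\ref{alg:strong} is deterministic and returns a strong $\ep$-approximate
$\sigma$-smooth Nash equilibrium in time $n^{O(m^2\log(2/\sigma)/\ep^2)}$.
\end{theorem}

\begin{algorithm}[ht]
\caption{$\texttt{Reweight}(A,\ep,\sigma)$}\label{alg:strong}
\begin{algorithmic}[1]
\State Let $\MQ_0$ consist of the profile in which every player is uniform.
\For{$t=0,1,2,\dots$}
\If{some $x\in\MQ_t$ is an $(\ep,\sigma)$-equilibrium} \Return $x$.\EndIf
\State Let $\MQ_{t+1}=\{x^a: x\in\MQ_t,\ a\in[n]^m\}$.
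\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Weak equilibria in constant time}

Let $C$ be a sufficiently large absolute constant, and set
\begin{equation}\label{eq:N}
N=\left\lceil\frac{Cm}{\sigma\ep^2}\ln^2\frac{2m}{\delta\sigma\ep}\right\rceil .
\end{equation}

\begin{theorem}[Weak equilibria]\label{thm:weak}
With probability at least $1-\delta$, Algorithm~\ref{alg:weak} returns a weak $\ep$-approximate
$\sigma$-smooth Nash equilibrium. It makes at most $mN^m$ nonadaptive payoff queries and runs in
time
\[
\left(\frac{2m\ln(2/\delta)}{\sigma\ep}\right)^{O(m^2\log(2/\sigma)/\ep^2)} .
\]
\end{theorem}

\begin{algorithm}[ht]
\caption{$\texttt{SolveSubgame}(A,\ep,\sigma,\delta)$}\label{alg:weak}
\begin{algorithmic}[1]
\State Draw independent uniformly random maps $s_1,\dots,s_m:[N]\to[n]$.
\State Query the $N$-action game $\hat A_j(i_1,\dots,i_m)=A_j(s_1(i_1),\dots,s_m(i_m))$,
$j\in[m]$.
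\State Let $\hat x=\texttt{Reweight}(\hat A,\ep/2,\sigma/5)$.
\State \Return $x$, where $x_j$ is the law of $s_j(i)$ for $i\sim\hat x_j$.
\end{algorithmic}
\end{algorithm}

Both theorems are proved in Appendix~\ref{app:algs}.

\section{Hardness Results}\label{sec:hardness}

The results of this section are not needed for the algorithms. Like \cite{DGHS24}, we reduce
from two known theorems about $n$-action bimatrix games with payoffs in $[0,1]$.
\begin{itemize}
\item Finding a $1/n$-approximate Nash equilibrium is \PPAD-hard \cite{CDT09}.
\item Under ETH for \PPAD, there is $\ep_0>0$ such that, for every $\zeta>0$, no algorithm finds
an $\ep_0$-approximate Nash equilibrium in time $n^{\log^{1-\zeta}n}$ \cite{Rub16}.
\end{itemize}
The proof in \cite{DGHS24} for constant $\sigma$ reopens the construction of \cite{CDT09}. The
next lemma needs only the statement above. It uses a matching-pennies gadget, in the spirit of
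\cite{DGP09,CDT09}, to push the total probability of the original actions below the smoothness
cap.

\begin{lemma}[Idle actions]\label{lem:idle}
From a bimatrix game $(A,B)$ with $n\ge8$ actions one can build, in polynomial time, a bimatrix
game with $2n$ actions and payoffs in $[0,1]$ with the following property. Each of its weak
$(1/(64n^3),1/4)$-equilibria yields, in polynomial time, a $1/n$-approximate Nash equilibrium of
$(A,B)$.
\end{lemma}

The padding argument of \cite[Lemma~6.1]{DGHS24}, repeated in Appendix~\ref{app:hardness}, then
gives their Theorem~6.4 and Corollary~6.2.

\begin{theorem}[Hardness]\label{thm:hard}
Fix $c,\zeta\in(0,1)$ and consider $n$-action bimatrix games.
\begin{enumerate}
\item For every $\sigma\le1/4$, finding a weak $(n^{-c},\sigma)$-equilibrium is \PPAD-hard.
\item Under ETH for \PPAD, no algorithm finds a weak $(\ep_0,n^{-c})$-equilibrium in time
$n^{\log^{1-\zeta}n}$.
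\end{enumerate}
\end{theorem}

\section{Discussion and Open Problems}\label{sec:discussion}

\begin{itemize}
\item \textbf{The number of players.} For $\sigma=1/n$, the exponent in \cite{BBP17} is nearly
linear in $m$, while ours is quadratic. One factor of $m$ comes from the depth of the search and
one from its branching. Can either be removed for strong equilibria?
\item \textbf{Sampling a strong equilibrium.} It is asked in \cite{DGHS24} whether one can sample
from a strong equilibrium in sublinear time. Our output is built from few reweightings, which may
help, but we have not analyzed the effect of estimating them from samples.
\end{itemize}

\appendix

\section{Proofs from Section~\ref{sec:structure}}\label{app:structure}

\subsection{Proof of Lemma~\ref{lem:step}}

\begin{proof}
We first check the standard property of the cap. If $r=\trim(q)$ and $z\in\MK_{\sigma,n}$, then
\begin{equation}\label{eq:cap}
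\sum_b z(b)\ln\frac{r(b)}{q(b)}\ \ge\ \sum_b r(b)\ln\frac{r(b)}{q(b)}\ \ge\ -\ln\sum_b q(b).
\end{equation}
Indeed, $r(b)\le\lambda q(b)$, and wherever this is strict we have $r(b)=1/(\sigma n)\ge z(b)$.
Hence $\sum_b(z(b)-r(b))\ln\frac{r(b)}{\lambda q(b)}\ge0$. This is the first inequality, since
$z$ and $r$ both sum to $1$. The second is Jensen's inequality.

Apply \eqref{eq:cap} for each player $i$, with $z=x_i^\star$ and
$q(b)=x_i(b)W(a_{<i},b,x_{>i})$. Since $\sum_b q(b)=W(a_{<i},x_{\ge i})$, we get
\[
\Phi(x^a)-\Phi(x)\ \ge\ \sum_{i=1}^m
\Big(\E_{b\sim x^\star_i}\ln W(a_{<i},b,x_{>i})-\ln W(a_{<i},x_{\ge i})\Big).
\]
Now average over $a\sim x^\star$. The action $a_i$ has law $x_i^\star$ and is independent of
$a_{<i}$, so it can replace $b$. The sum then telescopes:
\[
\E_a\Phi(x^a)-\Phi(x)\ \ge\ \E_a\sum_{i=1}^m
\Big(\ln W(a_{\le i},x_{>i})-\ln W(a_{<i},x_{\ge i})\Big)
=\E_a\ln W(a)-\ln W(x).
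\]
Since $x^\star$ is an equilibrium, $W(x^\star)\ge1$. Also $|W(a)-1|\le\ep/2$, and
$\ln(1+u)\ge u-u^2$ for $|u|\le1/2$. Hence
\[
\E_a\ln W(a)\ge W(x^\star)-1-\ep^2/4\ge-\ep^2/4 .
\]
By the choice of $y$, we have $\ln W(x)\le W(x)-1\le-\ep^2/2$. So the average gain is at least
$\ep^2/4$, and some $a$ attains it.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sample}}

We use two tail bounds. A binomial variable with mean $\mu$ is below $\mu/2$ with probability at
most $e^{-\mu/8}$ (Chernoff). An average of $k$ independent $[0,1]$-valued variables differs from
its mean by more than $\gamma$ with probability at most $2e^{-2k\gamma^2}$ (Hoeffding).

\begin{proof}
Put $p_k=kL/N$, for the integers $k\ge1$ with $9p_k\le1$. Let $g$ be an average of $k$ members of
$\MF$, with repetitions allowed. The number of $i$ with $g(s(i))\ge g\dn(8p_k)$ is binomial with
mean at least $8kL$. By Chernoff's bound it is at least $4kL$, except with probability $e^{-kL}$.
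Since $\sum_{k\ge1}D^ke^{-kL}\le\delta$, with probability at least $1-\delta$ we have
\begin{equation}\label{eq:good}
g\dn(8p_k)\le(g\circ s)\dn(4p_k)\qquad\text{for all such $k$ and $g$.}
\end{equation}

Fix a map $s$ satisfying \eqref{eq:good}, a convex combination $f$ of $\MF$, and such a $k$. Let
$g$ be the average of $k$ independent draws from $\MF$ according to the weights of $f$. Call an
action $b$ \emph{bad} if $|g(b)-f(b)|>\gamma$, where $\gamma=\sqrt{(\ln N)/k}$. By Hoeffding's
bound, each action is bad with probability at most $2/N^2$. So the probability that some $s(i)$
is bad is at most $2/N$. By Markov's inequality, so is the probability that more than a $1/N$
fraction of $[n]$ is bad. As $N\ge5$, there is a $g$ for which neither happens. For this $g$,
using $1/N\le p_k$,
\[
f\dn(9p_k)\ \le\ g\dn(8p_k)+\gamma\ \le\ (g\circ s)\dn(4p_k)+\gamma\
\le\ (f\circ s)\dn(4p_k)+2\gamma .
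\]

Given $p\in(0,1]$, take $k=\lfloor pN/(9L)\rfloor$. If $k\ge1$, then $9p_k\le p$ and
$k\ge pN/(18L)$, so $4p_k\ge p/5$. Since quantiles are nonincreasing in $p$,
\[
f\dn(p)\le(f\circ s)\dn(p/5)+2\sqrt{\frac{18L\ln N}{pN}} .
\]
This also holds if $k=0$, because then the last term exceeds $1$. Average over $p\in(0,\sigma]$
and apply \eqref{eq:val}. The average of $p^{-1/2}$ is $2\sigma^{-1/2}$ and $4\sqrt{18}<17$, which
gives the lemma.
\end{proof}

\section{Proofs from Section~\ref{sec:algs}}\label{app:algs}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Every profile generated is $\sigma$-smooth, so the output is a strong equilibrium. Smoothness also
gives $\Phi\le-m\ln(\sigma n)$ on every $\MQ_t$. The uniform profile has $\Phi=-m\ln n$. By
Lemma~\ref{lem:step}, if the algorithm forms $\MQ_t$, then some member of it has
$\Phi\ge-m\ln n+t\ep^2/4$. Hence the algorithm stops at a level
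\[
t\le T:=4m\ln(1/\sigma)/\ep^2 .
\]

Level $t$ has at most $n^{mt}$ profiles. Testing a profile and forming its children takes
$n^{O(m)}$ arithmetic operations, since best smooth responses and caps are found by sorting. Exact
rational arithmetic is affordable. Each entry of a child is a formula of size $n^{O(m)}$ in the
input and the entries of its parent, so bit lengths grow by a factor $n^{O(m)}$ per level. The
total time is $n^{O(m(T+1))}=n^{O(m^2\log(2/\sigma)/\ep^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The query count is immediate. The time bound follows from Theorem~\ref{thm:strong}, because $N$ is
at most polynomial in $2m\ln(2/\delta)/(\sigma\ep)$.

Fix a player $j$ and condition on the maps $s_i$ with $i\ne j$. Let $\MF$ consist of the at most
$N^{m-1}$ functions $A_j(\cdot,a_{-j})$ in which each $a_i$ is in the image of $s_i$. Apply
Lemma~\ref{lem:sample} to $\MF$ and $s_j$, with failure probability $\delta/m$. Here
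$L\le2m\ln(N/\delta)$, so by \eqref{eq:N} the error term is at most $\ep/2$ when $C$ is large
enough. With probability at least $1-\delta$, the conclusion of the lemma holds for all players.

On this event, the function $f=A_j(\cdot,x_{-j})$ lies in the convex hull of $\MF$, and
$f\circ s_j=\hat A_j(\cdot,\hat x_{-j})$. The lemma covers the whole convex hull, so it does not
matter that $f$ depends on $s_j$. Therefore
\[
\val_\sigma\big(A_j(\cdot,x_{-j})\big)
\le\val_{\sigma/5}\big(\hat A_j(\cdot,\hat x_{-j})\big)+\frac\ep2
\le\hat A_j(\hat x)+\ep=A_j(x)+\ep .\qedhere
\]
\end{proof}

\section{Proofs from Section~\ref{sec:hardness}}\label{app:hardness}

\begin{proof}[Proof of Lemma~\ref{lem:idle}]
Call the original actions \emph{active}, and give each player $n$ \emph{idle} actions that always
pay $0$. Write the active parts of the two strategies as $\alpha x$ and $\beta y$, where
$x,y\in\Delta^n$ and $\alpha,\beta\in[0,1]$. Let the active row $i$ and the active column $j$ pay
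their respective players
\[
u_i=1-n\beta\big(2-(Ay)_i\big),\qquad v_j=n\alpha\big(1+(x^\top B)_j\big)-1 .
\]
These are affine in the opponent's strategy, so they define a bimatrix game, with payoffs in
$[-2n,2n]$. Rescaling to $[0,1]$ divides errors by $4n$. It thus suffices to consider a weak
$(\eta,1/4)$-equilibrium of the unscaled game, with $\eta=1/(16n^2)$.

The smoothness cap is $2/n$, so a player may deviate to a uniform active action or to a uniform
idle action. Call a mass \emph{low} if it is at most $1/(4n)$ and \emph{high} if it is at least
$2/n$. These deviations give four implications.
\begin{itemize}
\item If $\beta$ is low, then all $u_i\in[1/2,1]$. So $\alpha\ge1/2-\eta$, and $\alpha$ is high.
\item If $\alpha$ is high, then all $v_j\in[h,3h]$, where $h=n\alpha-1\ge1$. So
$3h\beta\ge h-\eta$, which gives $\beta\ge1/4$, and $\beta$ is high.
\item If $\beta$ is high, then all $u_i\le-1$. So $\alpha\le\eta$, and $\alpha$ is low.
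\item If $\alpha$ is low, then all $v_j\le-1/2$. So $\beta\le2\eta$, and $\beta$ is low.
\end{itemize}
Each of the four conditions implies the other three, and they cannot all hold. Hence
$\alpha,\beta\in(1/(4n),2/n)$.

The row player may therefore put mass $\alpha$ on any one active action $i$ and spread the rest
evenly over the idle actions. This gains $n\alpha\beta\big((Ay)_i-x^\top Ay\big)$, which must be at
most $\eta$. So $(Ay)_i-x^\top Ay\le16n\eta=1/n$. The same argument gives
$(x^\top B)_j-x^\top By\le1/n$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
To \emph{pad} a game, replace every action by the same number of copies. Adding up the
probabilities of the copies preserves payoffs, and a $\sigma$-smooth deviation stays
$\sigma$-smooth when spread evenly over the copies. So a weak $(\ep,\sigma)$-equilibrium of the
padded game yields one of the original game.

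For the first part, it suffices to treat $\sigma=1/4$, since decreasing $\sigma$ only adds
deviations. Pad the game of Lemma~\ref{lem:idle} to polynomially many actions
$n'\ge(64n^3)^{1/c}$. Then $(n')^{-c}\le1/(64n^3)$, and the result of \cite{CDT09} applies.

For the second part, pad an arbitrary game to polynomially many actions $n'\ge n^{1/c}$. For
$\sigma=(n')^{-c}\le1/n$ we have $\MK_{\sigma,n}=\Delta^n$, so we recover an $\ep_0$-approximate
Nash equilibrium. For large $n$, a running time of $(n')^{\log^{1-\zeta}n'}$ is at most
$n^{\log^{1-\zeta/2}n}$, which the result of \cite{Rub16} excludes.
\end{proof}

\end{document}
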